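\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\0}{\emptyset}
\newcommand{\V}{\mathcal V}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\IR}{\mathbb R}
\newcommand{\St}{\operatorname{St}}

\begin{document}
\title[On monotonically normal $D$-spaces]{On monotonically normal $D$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each paracompact monotonically normal space is a $D$-space. This answers a question posed by Borges and Wehrly in 1991. It follows that a monotonically normal space is a $D$-space if and only if it has no closed subspace homeomorphic to a stationary subset of a regular uncountable cardinal. We deduce that a monotonically normal space is a $D$-space whenever it is a countable union of $D$-subspaces, and that each subspace of a monotonically normal paratopological group is a $D$-space. The proof uses cone topologies and wide topologies resembling those in the theory of paratopological groups. We show that a set of points whose assigned neighborhoods pairwise meet is covered by the neighborhoods of a closed discrete chain and of finitely many further points. The cone topology of a chain then allows us to handle the whole chain, however long, as if it were a single point.
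\end{abstract}

\maketitle

\section*{Introduction}
This paper deals with the relation between paracompactness and the property $D$ in monotonically normal spaces. It grew out of the question of Borges and Wehrly whether each paracompact monotonically normal space is a $D$-space. The history of the question and the known partial answers are recalled in Subsection~\ref{s:history}. In Section~\ref{s:cones} we consider notions of a cone topology and a wide topology, similar to those used by Banakh and Ravsky \cite{BanRav} for paratopological groups, in the setting of neighborhood assignments on monotonically normal spaces. In Section~\ref{s:main} we apply them to answer the question affirmatively (Theorem~\ref{t:main}) and to characterize monotonically normal $D$-spaces (Theorem~\ref{t:char}). Section~\ref{s:cons} contains consequences and two problems. All our results are proved in ZFC.

\section{Preliminaries}
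All spaces are assumed to be $T_1$.

\subsection{Covers and discrete sets}
A point $y$ of a space $X$ is an {\em accumulation point} of a set $A\subseteq X$ if each neighborhood of $y$ contains infinitely many points of $A$. A set is closed and discrete in $X$ if and only if it has no accumulation points in $X$. In particular, a finite union of closed discrete sets is closed and discrete.

For a family $\V$ of subsets of $X$ and a point $x\in X$ we put $\St(x,\V)=\bigcup\{V\in\V:x\in V\}$. A space is {\em metacompact} if each of its open covers has a point-finite open refinement. Each paracompact space is metacompact.

By a {\em stationary set} we mean a space homeomorphic to a stationary subset of a regular uncountable cardinal, the cardinal being endowed with the order topology.

\subsection{$D$-spaces}
A {\em neighborhood assignment} on a space $X$ is a family $U=(U_x)_{x\in X}$ of open sets such that $x\in U_x$ for all $x\in X$. For $A\subseteq X$ we put $U[A]=\bigcup_{x\in A}U_x$. A set $A$ with $U[A]=X$ is a {\em kernel} of $U$. A space $X$ is
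\begin{itemize}
\item a {\em $D$-space} if each neighborhood assignment on $X$ has a closed discrete kernel \cite{vDP};
\item {\em linearly $D$} if this holds for each neighborhood assignment $U$ such that the family $\{U_x:x\in X\}$ is linearly ordered by inclusion \cite{GuoJun}.
\end{itemize}
The next lemma is well known.

\begin{lemma}\label{l:stationary}
A linearly $D$ space contains no closed stationary set.
\end{lemma}
\begin{proof}
Let $S$ be a closed subspace of a space $X$, identified with a stationary subset of a regular uncountable cardinal $\kappa$. Put $U_\alpha=(X\setminus S)\cup(S\cap[0,\alpha])$ for $\alpha\in S$, and $U_x=X\setminus S$ for $x\in X\setminus S$. These sets are open and linearly ordered by inclusion. If $K$ is a kernel of $U$, then $K\cap S$ is unbounded in $\kappa$. The accumulation points of $K\cap S$ in $\kappa$ form a closed unbounded set, which meets $S$. So $K$ is not closed and discrete in $X$.
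\end{proof}

\subsection{Monotonically normal spaces}
These spaces were introduced in \cite{HLZ}. We use the following equivalent definition, see \cite{Bor}. A space $X$ is {\em monotonically normal} if to each point $x\in X$ and each open set $W\ni x$ one can assign an open set $\mu(x,W)$ so that $x\in\mu(x,W)\subseteq W$ and
\begin{equation}\label{eq:MN}
\mu(x,W)\cap\mu(y,W')\ne\0\quad\mbox{implies that}\quad x\in W'\mbox{ \ or \ }y\in W.
\end{equation}
We call $\mu$ a {\em monotone normality operator}. Stratifiable spaces (in particular, metrizable spaces) and generalized ordered spaces are monotonically normal. Monotone normality passes to subspaces and to images under closed continuous maps \cite{HLZ}, \cite{Bor}.

The following theorem of Balogh and Rudin \cite{BalRud} will be used in Theorem~\ref{t:char}, but not in the proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:BR}
A monotonically normal space is paracompact if and only if it contains no closed stationary set.
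\end{theorem}

\subsection{Covering properties and the property $D$}\label{s:history}
The property $D$ is due to van Douwen. It appeared in print in 1979, when van Douwen and Pfeffer \cite{vDP} established it for the finite powers of the Sorgenfrey line. Since then the main question about it has been which covering properties imply it; see the surveys \cite{Eis} and \cite{Gru}. For general spaces even very strong covering properties are consistently insufficient. In 2012 Soukup and Szeptycki \cite{SouSze} used $\diamondsuit$ to construct a Hausdorff hereditarily Lindel\"of space which is not a $D$-space. In 2026 Tsaban \cite{Tsa} obtained a regular such space from the Continuum Hypothesis.

For monotonically normal spaces, Lemma~\ref{l:stationary} and Theorem~\ref{t:BR} show that the property $D$ implies paracompactness. In 1991 Borges and Wehrly \cite{BorWeh} asked about the converse; see also \cite{Eis} and \cite{Gru}.

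\begin{question}\label{q:BW}
Is each paracompact monotonically normal space a $D$-space?
\end{question}

Positive answers were obtained for several subclasses. Borges and Wehrly \cite{BorWeh} proved that semistratifiable spaces, and hence stratifiable spaces, are $D$-spaces. In 1997 van Douwen and Lutzer \cite{vDL} proved that a generalized ordered space is a $D$-space if and only if it is paracompact. Fleissner and Stanley \cite{FleSta} returned to this theorem in 2001 with their method of sticky sets. In 2011 Soukup and Xu \cite{SouXu} showed that elastic spaces and spaces satisfying the Collins--Roscoe type condition well-ordered $(\alpha A)$ are $D$-spaces. Each of these results relies on an additional structure, namely a stratification, a linear order, or ordered families of sets attached to the space. We know of no earlier answer to Question~\ref{q:BW} in general, or even for Lindel\"of spaces.

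\section{Cones and wide sets}\label{s:cones}
Following \cite[Subsection 5.3]{BanRav}, we call a topology {\em wide} if any two of its nonempty members meet. The model example is the cone topology of an Abelian group $G$ with a subsemigroup $S\ni0$ such that $G=S-S$. Its base consists of the cones $x+S$. Banakh and Ravsky \cite[Section 5]{BanRav} use two features of this topology. First, its covering properties reduce to the existence of bounds in the preorder defined by $S$. Second, because it is wide, adding it to a suitable topology creates no new infinite locally finite families of open sets.

We shall use no theorem of \cite{BanRav}, but our setting has two similar features. On a set whose assigned neighborhoods pairwise meet, a monotone normality operator makes these neighborhoods behave like cones, so the set can be covered along a chain. The cone topology of the chain is wide, so the chain gives rise to only one new set of the same kind. Iterating the operator and studying transfinite sequences with its help are standard in the theory of monotonically normal spaces, see \cite{BalRud} and \cite{WilZho}.

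Throughout this section $X$ is a space with a monotone normality operator $\mu$, and $U$ is a neighborhood assignment on $X$. For $x\in X$ we put
$$U^1_x=\mu(x,U_x),\qquad U^2_x=\mu(x,U^1_x),\qquad U^3_x=\mu(x,U^2_x).$$
These sets are open, and $x\in U^3_x\subseteq U^2_x\subseteq U^1_x\subseteq U_x$.

\subsection{Wide sets and chains}
A set $A\subseteq X$ is called {\em wide} if $U^2_x\cap U^2_y\ne\0$ for all $x,y\in A$. Subsets of wide sets are wide.

A transfinite sequence $C=(x_\alpha)_{\alpha<\lambda}$ of points of $X$ is called a {\em chain} if
$$x_\beta\notin U_{x_\alpha}\quad\mbox{and}\quad x_\alpha\in U^1_{x_\beta}\qquad\mbox{for all }\alpha<\beta<\lambda.$$
The terms of a chain are distinct, and we also write $C$ for the set of its terms. Initial segments of chains are chains. The empty set and all singletons are chains.

\begin{lemma}\label{l:wide-chain}
Let $(x_\alpha)_{\alpha<\lambda}$ be a sequence of points of a wide set such that $x_\beta\notin U_{x_\alpha}$ for all $\alpha<\beta<\lambda$. Then this sequence is a chain.
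\end{lemma}
\begin{proof}
Let $\alpha<\beta<\lambda$. The sets $\mu(x_\alpha,U^1_{x_\alpha})=U^2_{x_\alpha}$ and $\mu(x_\beta,U^1_{x_\beta})=U^2_{x_\beta}$ meet. By \eqref{eq:MN}, either $x_\alpha\in U^1_{x_\beta}$ or $x_\beta\in U^1_{x_\alpha}$. The second case is impossible because $U^1_{x_\alpha}\subseteq U_{x_\alpha}$.
\end{proof}

\subsection{The cone topology of a chain}
The {\em cones} of a chain $C=(x_\alpha)_{\alpha<\lambda}$ are the sets
$${\uparrow}x_\alpha=\{x_\beta:\alpha\le\beta<\lambda\},\qquad\alpha<\lambda.$$
Together with the empty set they form a wide topology on $C$, which we call the {\em cone topology} of $C$. The following lemma compares it with the topology of $X$ near a point that is not covered by the chain.

\begin{lemma}\label{l:cone}
Let $C=(x_\alpha)_{\alpha<\lambda}$ be a chain, $y\in X\setminus U[C]$, and $W$ be an open neighborhood of $y$. If $x_\alpha\in\mu(y,W)$ for some $\alpha<\lambda$, then ${\uparrow}x_\alpha\subseteq W$.
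\end{lemma}
\begin{proof}
Let $\alpha\le\beta<\lambda$. The point $x_\alpha$ belongs both to $U^1_{x_\beta}=\mu(x_\beta,U_{x_\beta})$ and to $\mu(y,W)$. By \eqref{eq:MN}, either $x_\beta\in W$ or $y\in U_{x_\beta}$. Since $y\notin U[C]$, we get $x_\beta\in W$.
\end{proof}

For a chain $C$ we put
$$\widehat C=\{y\in X:U^2_y\mbox{ contains a cone of }C\}.$$
Thus $y\in\widehat C$ if and only if $U^2_y\cap C$ has nonempty interior in the cone topology.

\begin{lemma}\label{l:hat}
For each chain $C$ the set $\widehat C$ is wide. It contains every point $y\in X\setminus U[C]$ such that $U^3_y\cap C\ne\0$.
\end{lemma}
\begin{proof}
Any two cones of $C$ meet, so $\widehat C$ is wide. The second statement is Lemma~\ref{l:cone} applied to $W=U^2_y$.
\end{proof}

\begin{example}
Let $X$ be the Sorgenfrey line and $S=[0,+\infty)$. Put $U_x=x+S$ and $\mu(x,W)=\{y\ge x:[x,y]\subseteq W\}$. Then $U^1_x=U^2_x=U^3_x=x+S$, and the whole line is wide. The chains are the strictly decreasing transfinite sequences. For a nonempty chain $C$ the set $\widehat C$ consists of the lower bounds of $C$.
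\end{example}

\subsection{Covering a wide set}
A subset of $X$ is called {\em tame} if it is a union of finitely many chains, each of which is closed and discrete in $X$. Tame sets are closed and discrete, finite sets are tame, and finite unions of tame sets are tame.

The next proposition is the only place where a covering property of $X$ is used.

\begin{proposition}\label{p:wide}
Assume that $X$ is metacompact. Let $Y$ be a closed subset of $X$ and $A\subseteq Y$ be a wide set. Then there is a tame set $E\subseteq Y$ such that $A\subseteq U[E]$.
\end{proposition}
\begin{proof}
Take a point-finite open refinement of the cover $\{U_y:y\in Y\}\cup\{X\setminus Y\}$ of $X$, and let $\V$ consist of those of its members that meet $Y$. Then $\V$ covers $Y$, and each member of $\V$ lies in $U_y$ for some $y\in Y$. Since $\V$ is point-finite,
\begin{equation}\label{eq:star}
\mbox{for each $x\in Y$ there is a finite set $F\subseteq Y$ with }\St(x,\V)\subseteq U[F].
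\end{equation}

We choose points $x_\alpha\in A$ by recursion. Assume that $x_\xi$ has been chosen for all $\xi<\alpha$, and put
$$A_\alpha=A\setminus\bigcup_{\xi<\alpha}U_{x_\xi}.$$
\begin{itemize}
\item Let $\alpha$ be zero or a limit ordinal. If $A_\alpha=\0$, we stop. Otherwise we take any $x_\alpha\in A_\alpha$.
\item Let $\alpha=\beta+1$. If $A_\alpha\subseteq\St(x_\beta,\V)$, we stop. Otherwise we take $x_\alpha\in A_\alpha\setminus\St(x_\beta,\V)$.
\end{itemize}
The chosen points are distinct, so the recursion stops at some ordinal $\lambda$. By Lemma~\ref{l:wide-chain}, the sequence $C=(x_\alpha)_{\alpha<\lambda}$ is a chain. By the stopping rules and \eqref{eq:star}, there is a finite set $F\subseteq Y$ with $A_\lambda\subseteq U[F]$. Hence $A\subseteq U[C\cup F]$ and $C\cup F\subseteq Y$. It remains to show that $C$ is closed and discrete, for then the set $E=C\cup F$ is tame.

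Suppose that $C$ has an accumulation point $y\in X$. Then $y\in Y$, because $Y$ is closed. For $\delta\le\lambda$ let $C_\delta=(x_\alpha)_{\alpha<\delta}$, and fix the least $\delta\le\lambda$ such that $y$ is an accumulation point of $C_\delta$. Adding one point to a set does not change its accumulation points, so $\delta$ is a nonzero limit ordinal.

We claim that $y\notin U[C_\delta]$. Indeed, assume that $y\in U_{x_\alpha}$ for some $\alpha<\delta$. The open set $U_{x_\alpha}$ contains no point $x_\beta$ with $\beta>\alpha$. Therefore $y$ is an accumulation point of $C_{\alpha+1}$. Since $\alpha+1<\delta$, this contradicts the choice of $\delta$.

Now take $V\in\V$ with $y\in V$. The neighborhood $\mu(y,V)$ of $y$ contains $x_\alpha$ for some $\alpha<\delta$. We have $\alpha+1<\delta$, so Lemma~\ref{l:cone}, applied to the chain $C_\delta$, shows that both $x_\alpha$ and $x_{\alpha+1}$ lie in $V$. This is impossible, since $x_{\alpha+1}\notin\St(x_\alpha,\V)$.
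\end{proof}

\begin{corollary}\label{c:step}
Assume that $X$ is metacompact. For each closed set $Y\subseteq X$ and each tame set $E\subseteq X$ there is a tame set $E'\subseteq Y$ such that
$$U^3_y\cap E=\0\qquad\mbox{for all }y\in Y\setminus U[E\cup E'].$$
\end{corollary}
\begin{proof}
Write $E$ as a union of chains $C_1,\dots,C_k$. For each $i\le k$ the set $\widehat{C_i}\cap Y$ is wide by Lemma~\ref{l:hat}. By Proposition~\ref{p:wide}, there is a tame set $E_i\subseteq Y$ with $\widehat{C_i}\cap Y\subseteq U[E_i]$. Put $E'=E_1\cup\dots\cup E_k$.

Let $y\in Y\setminus U[E]$ and assume that $U^3_y$ meets $E$. Then $U^3_y$ meets some chain $C_i$. By Lemma~\ref{l:hat}, $y\in\widehat{C_i}\cap Y\subseteq U[E']$.
\end{proof}

The following example shows that the chains in Proposition~\ref{p:wide} can be arbitrarily long. So their points cannot be treated one at a time in a recursion of length $\w$. This is why Corollary~\ref{c:step} works with the sets $\widehat C$.

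\begin{example}
Let $X$ be an infinite regular cardinal $\kappa$ with the discrete topology. Put $U_\alpha=[0,\alpha]$ and $\mu(\alpha,W)=\{\xi\le\alpha:[\xi,\alpha]\subseteq W\}$. Then $U^2_\alpha=[0,\alpha]$ for all $\alpha$, so $X$ is wide. Each kernel of $U$ has cardinality $\kappa$.
\end{example}

\section{When is a monotonically normal space a $D$-space?}\label{s:main}
In this section we answer Question~\ref{q:BW}. The next lemma produces a version of the sticky sets of Fleissner and Stanley \cite{FleSta}, and the passage from it to Theorem~\ref{t:main} follows their method. We keep the notation of Section~\ref{s:cones}.

\begin{lemma}\label{l:sticky}
Assume that $X$ is metacompact. Each nonempty closed set $Y\subseteq X$ contains a nonempty set $D$ which is closed and discrete in $X$ and satisfies
\begin{equation}\label{eq:sticky}
U^3_y\cap D=\0\qquad\mbox{for all }y\in Y\setminus U[D].
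\end{equation}
\end{lemma}
\begin{proof}
We construct tame sets $E_n\subseteq Y$ for $n\in\w$. Let $E_0$ be any singleton in $Y$. Given $E_0,\dots,E_n$, consider the closed set
$$Y_n=Y\setminus U[E_0\cup\dots\cup E_n].$$
By Corollary~\ref{c:step}, there is a tame (possibly empty) set $E_{n+1}\subseteq Y_n$ such that $U^3_y\cap E_n=\0$ for all $y\in Y_n\setminus U[E_{n+1}]$. Put $D=\bigcup_{n\in\w}E_n$.

If $y\in Y\setminus U[D]$, then $y\in Y_n\setminus U[E_{n+1}]$ for each $n\in\w$. Hence $U^3_y$ misses each set $E_n$, which proves \eqref{eq:sticky}.

It remains to check that no point $y\in X$ is an accumulation point of $D$. For $y\notin Y$ this holds because $Y$ is closed. For $y\in Y\setminus U[D]$ it follows from \eqref{eq:sticky}. Finally, let $y\in U[E_n]$ for some $n\in\w$. The open set $U[E_n]$ misses all sets $E_m$ with $m>n$, and the set $E_0\cup\dots\cup E_n$ is closed and discrete. So $y$ is not an accumulation point of $D$.
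\end{proof}

\begin{theorem}\label{t:main}
Each metacompact monotonically normal space is a $D$-space. In particular, each paracompact monotonically normal space is a $D$-space.
\end{theorem}
\begin{proof}
Let $X$ be such a space, $\mu$ be a monotone normality operator on $X$, and $U$ be a neighborhood assignment on $X$. We choose sets $D_\alpha$ by recursion. Given $D_\beta$ for all $\beta<\alpha$, consider the closed set
$$Y_\alpha=X\setminus\bigcup_{\beta<\alpha}U[D_\beta].$$
If $Y_\alpha\ne\0$, Lemma~\ref{l:sticky} gives a nonempty closed discrete set $D_\alpha\subseteq Y_\alpha$ such that $U^3_y\cap D_\alpha=\0$ for all $y\in Y_\alpha\setminus U[D_\alpha]$. The sets $Y_\alpha$ strictly decrease, so $Y_\gamma=\0$ for some ordinal $\gamma$. Then $D=\bigcup_{\alpha<\gamma}D_\alpha$ is a kernel of $U$.

Let $y\in X$ and let $\alpha$ be the least ordinal with $y\in U[D_\alpha]$. If $\beta<\alpha$, then $y\in Y_\beta\setminus U[D_\beta]$, so $U^3_y\cap D_\beta=\0$. If $\alpha<\beta<\gamma$, then $D_\beta\subseteq Y_\beta$, so $U[D_\alpha]\cap D_\beta=\0$. Thus the neighborhood $U^3_y\cap U[D_\alpha]$ of $y$ meets $D$ only in points of $D_\alpha$. Since $D_\alpha$ is closed and discrete, $y$ is not an accumulation point of $D$. Hence $D$ is closed and discrete.
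\end{proof}

For generalized ordered spaces the equivalence $(1)\Leftrightarrow(5)$ below is the theorem of van Douwen and Lutzer \cite{vDL}. The new implication is $(6)\Ra(1)$.

\begin{theorem}\label{t:char}
For a monotonically normal space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is a $D$-space;
\item $X$ is linearly $D$;
\item $X$ is a union of countably many linearly $D$ subspaces;
\item $X$ contains no closed stationary set;
\item $X$ is paracompact;
\item $X$ is metacompact.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1)\Ra(2)\Ra(3)$ and $(5)\Ra(6)$ are immediate. The implication $(4)\Ra(5)$ is part of Theorem~\ref{t:BR}, and $(6)\Ra(1)$ is Theorem~\ref{t:main}.

\smallskip
$(3)\Ra(4)$ Let $X=\bigcup_{n\in\w}X_n$, where each $X_n$ is linearly $D$. Suppose that a closed subspace $S$ of $X$ is identified with a stationary subset of a regular uncountable cardinal. A countable union of nonstationary subsets of this cardinal is nonstationary, so $S\cap X_n$ is stationary for some $n\in\w$. This set is closed in $X_n$, which contradicts Lemma~\ref{l:stationary}.
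\end{proof}

\section{Consequences and problems}\label{s:cons}
Monotonically normal spaces are regular, and regular Lindel\"of spaces are paracompact. So Theorem~\ref{t:main} shows that van Douwen's problem on Lindel\"of spaces has a positive answer in this class.

\begin{corollary}\label{c:Lindelof}
Each Lindel\"of monotonically normal space is a $D$-space.\qed
\end{corollary}

\begin{remark}
Neither assumption of Theorem~\ref{t:main} can be dropped. The space $\w_1$ is monotonically normal, but it is not a $D$-space by Lemma~\ref{l:stationary}. Under the Continuum Hypothesis, Tsaban's space \cite{Tsa} is regular and hereditarily Lindel\"of, hence perfectly normal and hereditarily paracompact, and it is not a $D$-space. By Corollary~\ref{c:Lindelof}, no such space is monotonically normal.
\end{remark}

Arhangel'skii asked whether the union of two $D$-subspaces is a $D$-space. Under $\diamondsuit$, Soukup and Szeptycki \cite{SouSze2} found a Hausdorff counterexample. The implication $(3)\Ra(1)$ of Theorem~\ref{t:char} gives a positive answer for monotonically normal spaces, even for countably many summands.

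\begin{corollary}
A monotonically normal space which is a union of countably many $D$-subspaces is a $D$-space.\qed
\end{corollary}

Since monotone normality is hereditary, Theorem~\ref{t:char} can be applied to every subspace.

\begin{corollary}\label{c:hered}
For a monotonically normal space $X$ the following conditions are equivalent:
\begin{enumerate}
\item each subspace of $X$ is a $D$-space;
\item each subspace of $X$ is paracompact;
\item no subspace of $X$ is a stationary set.\qed
\end{enumerate}
\end{corollary}

A {\em paratopological group} is a group with a topology making the multiplication jointly continuous. Buzyakova and Vural \cite{BuzVur} proved that each monotonically normal paratopological group is hereditarily paracompact. Combining this with Corollary~\ref{c:hered}, we obtain the following.

\begin{corollary}
Each subspace of a monotonically normal paratopological group is a $D$-space.\qed
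\end{corollary}

A continuous map from a compact space onto a Hausdorff space is closed. Hence Hausdorff continuous images of compact linearly ordered spaces are monotonically normal, and Theorem~\ref{t:char} extends the theorem of van Douwen and Lutzer to their subspaces.

\begin{corollary}
Let $K$ be a Hausdorff continuous image of a compact linearly ordered space. A subspace of $K$ is a $D$-space if and only if it is paracompact.\qed
\end{corollary}

A space is {\em halvable} if for each neighborhood assignment $U$ there is a neighborhood assignment $V$ such that $V_x\cap V_y\ne\0$ implies that $x\in U_y$ or $y\in U_x$, see \cite{BarGar}. Monotonically normal spaces are halvable. Our proof needs more than this property, because in Proposition~\ref{p:wide} the operator $\mu$ is applied to members of a cover that is chosen after the sets $U^1_x$ have been fixed.

\begin{problem}
Is each paracompact halvable space a $D$-space?
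\end{problem}

Fleissner and Stanley \cite{FleSta} proved that a metacompact subspace of a finite product of ordinals is a $D$-space. We do not know whether their result and Theorem~\ref{t:main} have a common generalization.

\begin{problem}
Is each metacompact subspace of a product of finitely many monotonically normal spaces a $D$-space?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BalRud} Z.~Balogh, M.E.~Rudin, {\em Monotone normality}, Topology Appl. {\bf 47} (1992), 115--127.

\bibitem{BanRav} T.~Banakh, A.~Ravsky, {\em On feebly compact paratopological groups}, Topology Appl. {\bf 284} (2020), 107363; arXiv:1003.5343.

\bibitem{BarGar} H.A.~Barriga-Acosta, P.M.~Gartside, {\em Monotone normality and nabla products}, Fund. Math. {\bf 254} (2021), 99--120.

\bibitem{Bor} C.R.~Borges, {\em A study of monotonically normal spaces}, Proc. Amer. Math. Soc. {\bf 38} (1973), 211--214.

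\bibitem{BorWeh} C.R.~Borges, A.C.~Wehrly, {\em A study of $D$-spaces}, Topology Proc. {\bf 16} (1991), 7--15.

\bibitem{BuzVur} R.Z.~Buzyakova, \c{C}.~Vural, {\em Stationary sets in topological and paratopological groups}, Houston J. Math. {\bf 40} (2014), 267--273.

\bibitem{vDL} E.K.~van Douwen, D.J.~Lutzer, {\em A note on paracompactness in generalized ordered spaces}, Proc. Amer. Math. Soc. {\bf 125} (1997), 1237--1245.

\bibitem{vDP} E.K.~van Douwen, W.F.~Pfeffer, {\em Some properties of the Sorgenfrey line and related spaces}, Pacific J. Math. {\bf 81} (1979), 371--377.

\bibitem{Eis} T.~Eisworth, {\em On $D$-spaces}, in: Open Problems in Topology II (E.~Pearl, ed.), Elsevier, 2007, 129--134.

\bibitem{FleSta} W.G.~Fleissner, A.M.~Stanley, {\em $D$-spaces}, Topology Appl. {\bf 114} (2001), 261--271.

\bibitem{Gru} G.~Gruenhage, {\em A survey of $D$-spaces}, in: Set Theory and Its Applications, Contemp. Math. {\bf 533}, Amer. Math. Soc., 2011, 13--28.

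\bibitem{GuoJun} H.~Guo, H.~Junnila, {\em On spaces which are linearly $D$}, Topology Appl. {\bf 157} (2010), 102--107.

\bibitem{HLZ} R.W.~Heath, D.J.~Lutzer, P.L.~Zenor, {\em Monotonically normal spaces}, Trans. Amer. Math. Soc. {\bf 178} (1973), 481--493.

\bibitem{SouSze} D.T.~Soukup, P.J.~Szeptycki, {\em A counterexample in the theory of $D$-spaces}, Topology Appl. {\bf 159} (2012), 2669--2678.

\bibitem{SouSze2} D.T.~Soukup, P.J.~Szeptycki, {\em The union of two $D$-spaces need not be $D$}, Fund. Math. {\bf 220} (2013), 129--137.

\bibitem{SouXu} D.T.~Soukup, Y.~Xu, {\em The Collins--Roscoe mechanism and $D$-spaces}, Acta Math. Hungar. {\bf 131} (2011), 275--284.

\bibitem{Tsa} B.~Tsaban, {\em A solution of the $D$-space Problem}, preprint (2026), arXiv:2609.08039.

\bibitem{WilZho} S.W.~Williams, H.~Zhou, {\em Order-like structure of monotonically normal spaces}, Comment. Math. Univ. Carolin. {\bf 39} (1998), 207--217.

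\end{thebibliography}
\end{document}
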